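# Absolute threshold for frequency combs and dissipative Kerr solitons in coupled-cavity waveguides with two-photon absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest power that can sustain a Kerr frequency comb in a coupled-cavity waveguide (CCW) with two-photon absorption (TPA). The known threshold marks only the linear instability of the continuous-wave state, and subcritical combs exist below it. We prove that the absolute threshold is obtained by replacing its TPA factor $(\sqrt{1+\kappa^2}+2\kappa)/(1-3\kappa^2)$ with $4\kappa/(1-3\kappa^2)$, where $\kappa$ is the ratio of TPA to Kerr non-linearity. No comb exists below this value for any dispersion, and suitable CCWs support stable combs arbitrarily close to it for every $0<\kappa<1/\sqrt3$. For silicon at telecom wavelengths, it is 39% lower in internal power and 52% lower in driving intensity. For weak TPA we also prove that ordinary bright solitons are stable down to 1.081 times the absolute threshold.

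## I. Introduction

Kerr frequency combs turn a continuous-wave (cw) laser into a set of equidistant spectral lines through four-wave mixing in a resonator [1]. Their mode-locked form, the dissipative Kerr soliton (DKS) [2], is used in spectroscopy, ranging and communications [3], where pump power is one of the main constraints on integration. The usual figure of merit is the threshold at which a pair of side modes starts to oscillate [4]. Vasco and Savona [5] derived it for coupled-cavity waveguides (CCW) with two-photon absorption (TPA), showed that slow light reduces it, and found DKS numerically in a silicon photonic crystal. Later work treated coupled microrings [6] and added free carriers to the instability condition [7,8].

These thresholds come from a linear analysis. They give the power at which a comb grows from noise, but a comb that has already formed can survive at lower power. Such hard excitation is well documented [9,10], and the solitons of Ref. [5] are themselves subcritical. Auxiliary resonators are used to reduce the sustaining power further [11–13].

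How far this reduction can go is a non-linear question. The closest result is due to Gärtner, Mandel and Reichel [14], for the periodic Lugiato-Lefever equation (LLE) with second order dispersion $d_2$, drive $F$ and TPA parameter $\kappa$. They proved that all solutions become uniform if $\kappa\ge1/\sqrt3$, and that all stationary solutions are uniform if $\kappa>6\sqrt6\,(1+2\pi^2F^2/|d_2|)^3F^2$. For silicon the second criterion covers at most $F^2<0.016$, whereas linear instability requires $F^2\ge3.33$. They also constructed solitons for weak TPA, without deciding their stability. Stability proofs for bright solitons [15,16] concern the equation without TPA.

In this work we close the gap between these two limits, over the class of all dispersion relations. We derive a threshold below which every side mode decays, however strongly it is excited, and we construct CCWs with stable combs immediately above it. For silicon the resulting minimum drive is $F^2=1.61$. The results are stated in Secs. II and III and proved in the appendices.

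## II. Non-linear CCW and absolute threshold

We use the model of Ref. [5], a closed chain of $M$ cavities with period $l$, non-linear mode volume $V_c$, dielectric constant $\epsilon$ and Kerr coefficient $n_2$. The laser drives one Bloch mode $\alpha_0$, of frequency $\omega$ and group index $n_g$. Every Bloch mode is assumed to decay at a rate of at least $\gamma=\omega/Q$. The power unit and the TPA parameter are

$$
P_0=\frac{\epsilon V_c}{2l\,n_gn_2Q},\qquad \kappa=\frac{c\beta_{\rm TPA}}{2n_2\omega}.
$$

With $\tau=\gamma t/2$, the normalized cavity amplitudes obey (Appendix A)

$$
\frac{da_n}{d\tau}=-\sum_{n'}(\Gamma+iH)_{nn'}a_{n'}+(i-\kappa)|a_n|^2a_n+F. \tag{1}
$$

The Hermitian matrices $\Gamma\ge1$ and $H$ are diagonal in the Bloch basis and contain the losses and the detunings. The dispersion is arbitrary. The pumped mode is the uniform vector, with loss $\Gamma_0$ and detuning $\delta$. We write $\rho=|\mathcal A_{\alpha_0}|^2/P_0$ for its power and $S$ for the total normalized power of all other modes. By a comb we mean a non-stationary, time-periodic solution at constant drive. Unless stated otherwise, $0<\kappa<1/\sqrt3$.

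The cw states satisfy $|F|^2=h(\rho)$, where

$$
h(\rho)=\rho\left[(\Gamma_0+\kappa\rho)^2+(\delta-\rho)^2\right]. \tag{2}
$$

The threshold of Ref. [5] is $\rho=f$, with

$$
f=\frac{1}{\sqrt{1+\kappa^2}-2\kappa}=\frac{\sqrt{1+\kappa^2}+2\kappa}{1-3\kappa^2},
$$

and the corresponding drive is $h(f)$. Our main result is that the absolute internal threshold is

$$
\boxed{\;|\mathcal A_{\alpha_0}|^2_{\rm abs}=\frac{\epsilon V_c}{2l\,n_gn_2Q}\,\rho_*,\qquad \rho_*=\frac{4\kappa}{1-3\kappa^2}<f,\;} \tag{3}
$$

and that the absolute threshold for the drive is $h(\rho_*)$ at every detuning. That these are lower bounds follows from three statements, proved in Appendix B.

**(i)** Every solution of Eq. (1) satisfies

$$
S(\tau)\le S(0)\exp\left[-2\int_0^\tau\left(1-\frac{\rho(\tau')}{\rho_*}\right)d\tau'\right], \tag{4}
$$

even if $F$ and the detunings vary in time. In every comb, the time average of $\rho$ is at least $\rho_*$.

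**(ii)** If $|F|^2<h(\rho_*)$, every solution converges exponentially to one and the same cw state. If $|F|^2=h(\rho_*)$, every solution converges to a stationary state.

**(iii)** Let $H$ and $\Gamma\ge1$ be arbitrary Hermitian matrices, and let the drive depend on the cavity. A stationary state with $|a_n|^2<\rho_*$ in every cavity attracts all solutions exponentially.

Turing patterns, solitons, breathers and chaotic states are therefore all excluded below threshold. Statement (iii) covers open-ended and disordered waveguides as well.

The external power follows from (ii). Let $Q$ be the intrinsic quality factor, and let a port feed the mode $\alpha_0$. Whatever the port coupling and the detuning, a comb requires

$$
P_{\rm in}>P_1\,\frac{4\kappa(1+\kappa^2)}{(1-3\kappa^2)^2},\qquad P_1=\frac{\omega\epsilon MV_c}{2c\,n_2Q^2}. \tag{5}
$$

The group index cancels in this expression. Slow light lowers the circulating power in Eq. (3), while the input power is set by the total mode volume.

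Table I evaluates the thresholds for the silicon parameters of Ref. [5], which give $\kappa=0.2236$ and $P_0=79.6$ mW. The values in mW assume that no mode has a higher quality factor than the pumped one.

**Table I.** Linear and absolute thresholds for silicon. The last two rows are minimized over the detuning, and the last also over the port coupling.

| Quantity | Linear | Absolute |
|---|---|---|
| Internal power $\rho$ | 1.73 | 1.05 |
| Internal power $\rho P_0$ | 138 mW | 84 mW |
| Drive $\lvert F\rvert^2$ at $\Gamma_0=1$ | 3.33 | 1.61 |
| Input power $P_{\rm in}/P_1$ | 2.40 | 1.30 |

The difference grows as TPA weakens, since $f\to1$ while $\rho_*\simeq4\kappa$. The absolute threshold is thus set by TPA and vanishes with it.

## III. Comb and DKS solutions near threshold

The constants above cannot be improved. In Appendix C we prove the converse of (i) and (ii).

**(iv)** Fix any $0<\kappa<1/\sqrt3$, any $\delta$, any $\Gamma_0\ge1$ and any $\rho\in(\rho_*,f)$. There is a reciprocal CCW of the form (1) which, at the drive $|F|^2=h(\rho)$, supports an exponentially orbitally stable comb. The power in its pumped mode can be made arbitrarily close to $\rho$ at all times. The line spacing can be made arbitrarily large compared with $\gamma$.

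The function $h$ is strictly increasing on $[0,f]$, because

$$
h'(\rho)=(\Gamma_0+2\kappa\rho)^2+(\delta-2\rho)^2-(1+\kappa^2)\rho^2 \tag{6}
$$

is positive for $\rho<f$. Stable combs therefore fill the whole interval $h(\rho_*)<|F|^2<h(f)$. The input power per cavity in Eq. (5) is optimal for the same reason.

The design is suggested by the equality case of the bound, in which each cavity holds one of just two amplitudes, $w$ or $(1+\zeta)w$, with

$$
|w|^2=\rho_*,\qquad \zeta=\frac{(1-3\kappa^2)(\kappa+i)}{2\kappa(1+\kappa^2)}. \tag{7}
$$

We interleave $m$ identical loops of $p$ cavities, each with first-neighbor coupling, and pump them where the dispersion is anomalous. One loop carries a travelling Turing pattern near the high amplitude, and the others stay near the low one. This is the localization mechanism of discrete cavity solitons [17], applied to whole loops. A shift of the pumped resonance, in the spirit of Refs. [11,12], then sets $\delta$ to the required value.

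Long waveguides are not needed to approach Eq. (3). For silicon, $p=5$ and $m=81$ give $M=405$, close to the 400 cavities of Ref. [5]. Without any resonance shift, this CCW has stable combs with internal power arbitrarily close to $\rho_*|1+\zeta/81|^2\simeq1.01\,\rho_*$.

For weak TPA, conventional solitons also come close to the bound, with no dispersion engineering. We describe them by the LLE of Ref. [5] on an infinite waveguide with anomalous second order dispersion,

$$
\partial_\tau\Psi=-(1+i\delta)\Psi+i\,\partial_y^2\Psi+(i-\kappa)|\Psi|^2\Psi+F. \tag{8}
$$

Here the power of the pumped mode is the background intensity. Appendix D proves the following.

**(v)** Fix $b^2>128/(3\pi^2)$. For all sufficiently small $\kappa>0$, at $\delta=3/(4\kappa)$ and $|F|^2=h(b^2\kappa)$, Eq. (8) has a single bright soliton on a background of intensity $\rho=b^2\kappa$. The soliton is linearly stable: apart from translations, all square-integrable perturbations decay exponentially.

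For these DKS, $\rho/\rho_*=b^2(1-3\kappa^2)/4$, which can be brought arbitrarily close to

$$
\frac{32}{3\pi^2}\simeq1.081 .
$$

Their background is only about $4.3\kappa$ times the linear threshold.

The lower bound also holds on the infinite line. If $|F|^2<h(\rho_*)$, or if $\kappa\ge1/\sqrt3$, every bounded stationary solution of Eq. (8) is uniform, for either sign of the dispersion (Appendix B). This answers the question left open in Ref. [14] of whether solitons on the line must disappear for strong TPA.

## IV. Conclusions

We have found the absolute threshold for Kerr combs in CCWs with TPA. It has the same dependence on mode volume, quality factor and group index as the linear threshold, with the smaller material factor $4\kappa/(1-3\kappa^2)$. No dispersion relation gives a comb below it, and stable combs exist arbitrarily close above it.

The combs of statement (iv) coexist with a stable cw state, so they need hard excitation. Their side lines are weak, and the CCWs that carry them have long-range couplings. We do not claim that the particular photonic crystal of Ref. [5] reaches the bound. Statement (v) is asymptotic in $\kappa$, and how closely a single soliton can approach Eq. (3) in silicon remains open. As in Ref. [5], free-carrier dynamics is not included.

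## Appendix A: Coupled mode equations in the cavity basis

The Bloch amplitudes of Ref. [5], in the frame of the laser and with $|\mathcal B_\alpha|=|\mathcal A_\alpha|$, satisfy

$$
\dot{\mathcal B}_\alpha=\left(i\sigma_\alpha-\frac{\gamma_\alpha}{2}\right)\mathcal B_\alpha+ig(1+i\kappa)\sum_{\mu\eta}\mathcal B_\mu\mathcal B^*_\eta\mathcal B_{\alpha+\eta-\mu}+\frac{\gamma_{\alpha_0}}{2}\mathcal F\,\delta_{\alpha,\alpha_0}.
$$

Here $g=l\omega n_gn_2/(\epsilon V_c)$, $\sigma_\alpha$ is the laser detuning, and momenta are added modulo the Brillouin zone. Since $P_0=\gamma/2g$, the substitution

$$
a_n=P_0^{-1/2}\sum_\alpha\mathcal B_\alpha e^{-i(\alpha-\alpha_0)nl}
$$

gives Eq. (1). The eigenvalues of $\Gamma$ and $H$ are $\gamma_\alpha/\gamma$ and $-2\sigma_\alpha/\gamma$, and $F=\Gamma_0\mathcal F/\sqrt{P_0}$. If $a_{\rm av}$ is the average of $a_n$ over the cavities, then

$$
\rho=|a_{\rm av}|^2,\qquad S=\frac1M\sum_n|a_n-a_{\rm av}|^2 .
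$$

For the external power, the energy of the pumped mode is $\rho P_0T$, with round-trip time $T=Mln_g/c$. A port of rate $\gamma_e=(\Gamma_0-1)\gamma$ drives the square root of this energy with strength $\sqrt{\gamma_eP_{\rm in}}$. Hence $|F|^2=4(\Gamma_0-1)P_{\rm in}/P_1$, with $P_1=\gamma TP_0$. Statement (ii) then requires

$$
\frac{P_{\rm in}}{P_1}>\frac{h(\rho_*)}{4(\Gamma_0-1)}\ge\rho_*(1+\kappa\rho_*).
$$

The second inequality is an equality at $\delta=\rho_*$ and $\Gamma_0=2+\kappa\rho_*$. This is Eq. (5).

From now on we write $\chi=i-\kappa$ and $N(z)=\chi|z|^2z$.

## Appendix B: System below the absolute threshold

### 1. Maximum non-linear gain

We use the energy method of hydrodynamic stability [18], which requires a bound on the gain of a disturbance $u$ of any size on a background $w$. Set $w^*u=X+iY$. From

$$
N(w+u)-N(w)=\chi\left[|w+u|^2u+(2X+|u|^2)w\right]
$$

we obtain

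$$
\mathrm{Re}\{u^*[N(w+u)-N(w)]\}=-\kappa(|w|^2+2X+|u|^2)|u|^2+(2X+|u|^2)(Y-\kappa X).
$$

With $|w|^2|u|^2=X^2+Y^2$, this becomes

$$
\begin{aligned}
4\kappa\,\mathrm{Re}\{u^*[N(w+u)-N(w)]\}={}&(1-3\kappa^2)|w|^2|u|^2-(X-\kappa Y)^2\\
&-(2\kappa|u|^2+3\kappa X-Y)^2 .
\end{aligned} \tag{B1}
$$

Indeed, both sides expand to

$$
-4\kappa^2|u|^4+4\kappa(Y-3\kappa X)|u|^2-12\kappa^2X^2-4\kappa^2Y^2+8\kappa XY .
$$

Dropping the two squares gives

$$
\mathrm{Re}\{u^*[N(w+u)-N(w)]\}\le\frac{|w|^2}{\rho_*}|u|^2. \tag{B2}
$$

Equality requires $X=\kappa Y$ and $2\kappa|u|^2=(1-3\kappa^2)Y$, that is, $u=0$ or $u=\zeta w$. For $\kappa\ge1/\sqrt3$ the right side of Eq. (B1) is never positive, which is the known monotonicity of the complex cubic non-linearity [19].

### 2. Decay of the side modes

Take $w=a_{\rm av}(\tau)$ and $u_n=a_n-w$, so that $\sum_nu_n=0$. Multiply Eq. (1) by $u_n^*$, sum over $n$ and take the real part. All terms independent of $n$ drop out, so $N(w)$ may be subtracted freely. The Hermitian matrix $H$ does not contribute. Therefore

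$$
\frac M2\frac{dS}{d\tau}=-u^\dagger\Gamma u+\sum_n\mathrm{Re}\{u_n^*[N(w+u_n)-N(w)]\}\le-\left(1-\frac\rho{\rho_*}\right)MS,
$$

which gives Eq. (4).

A comb cannot have $S\equiv0$. The equation for the pumped mode alone is a planar flow with divergence $-2\Gamma_0-4\kappa\rho<0$, so it has no periodic orbit. Applying Eq. (4) over one period completes the proof of (i).

### 3. Global stability of the stationary solution

Now let $w_n$ be a stationary state, for arbitrary Hermitian $H$ and $\Gamma\ge1$, and let $u=a-w$. The drive cancels in the equation for $u$, and Eq. (B2) gives

$$
\frac12\frac{d}{d\tau}\sum_n|u_n|^2\le-\sum_n\left(1-\frac{|w_n|^2}{\rho_*}\right)|u_n|^2. \tag{B3}
$$

This proves (iii). If $|F|^2<h(\rho_*)$, continuity of $h$ provides a cw state with $\rho<\rho_*$, and the first part of (ii) follows.

If $|F|^2=h(\rho_*)$, take the cw state with $|w|^2=\rho_*$. The norm of $u$ is non-increasing, and its derivative vanishes only when every $u_n$ equals $0$ or $\zeta w$. By LaSalle's invariance principle, the limit set of each solution lies in this finite set. The limit set is connected, so it is a single stationary point.

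Finally, let $\Psi$ be a bounded stationary solution of Eq. (8), with dispersion term $\pm i\partial_y^2\Psi$. Let $w$ be a cw state with $|w|^2<\rho_*$, or any cw state if $\kappa\ge1/\sqrt3$. Put $u=\Psi-w$ and $j=\mathrm{Im}(u^*u')$. Equation (B1) gives

$$
\mp j'\ge C|u|^2
$$

for some $C>0$. Since $u$ and $u''$ are bounded, so are $u'$ and $j$. It follows that $u$ is square integrable and tends to zero at both ends. The monotone function $j$ then vanishes at both ends, so $j\equiv0$ and $u\equiv0$.

## Appendix C: Comb solutions and stability analysis

Fix $\rho\in(\rho_*,f)$. We first build a loop in which a stable comb coexists with a cw state of power $\rho$. We then couple many copies of this loop.

### 1. Stationary solutions of one loop

The loop has $p\ge5$ cavities, $\Gamma=1$ and real first-neighbor coupling. It is pumped at a Bloch phase $\vartheta\in(0,\pi/2)$ that is a multiple of $q_1=2\pi/p$. In the gauge where the pump is uniform,

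$$
(H_{\rm L}a)_n=(d+K)a_n-\frac{K}{2\cos\vartheta}\left(e^{i\vartheta}a_{n+1}+e^{-i\vartheta}a_{n-1}\right),\qquad K>0 .
$$

The mode $e^{iqn}$ has detuning $\Delta_q+\Omega_q$, where

$$
\Delta_q=d+K(1-\cos q),\qquad \Omega_q=K\tan\vartheta\,\sin q .
$$

Let $h_d$ denote Eq. (2) with $\Gamma_0=1$ and $\delta=d$. For

$$
r\ge r_*=\frac{1+\kappa^2}{\kappa(1-3\kappa^2)}
$$

and small $\eta\ge0$, define

$$
G=1+2\kappa r,\qquad s=\sqrt{|\chi|^2r^2-G^2},\qquad d=2r-s-\eta. \tag{C1}
$$

Substitution gives $s=1/\kappa$ at $r=r_*$. Hence $r_*>f$, and $s$ increases with $r$. By Eq. (6),

$$
h_d'(r)=\eta(2s+\eta).
$$

At $\eta=0$, the cubic equation $h_d(x)=h_d(r)$ thus has the double root $x=r$. From the sum of the roots, the third one is

$$
\rho_0(r)=\frac{2(2r-s-\kappa)}{1+\kappa^2}-2r .
$$

Direct evaluation gives $\rho_0(r_*)=\rho_*$, and

$$
\lim_{r\to\infty}\frac{\rho_0(r)}{r}=\frac{2\left(1-\kappa^2-\sqrt{1-3\kappa^2}\right)}{1+\kappa^2}>0 .
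$$

There is therefore a first $r_1>r_*$ with $\rho_0(r_1)=f$. On $[r_*,r_1]$ the root $\rho_0\le f<r$ is simple, so it continues to small $\eta$, uniformly in $r$. By the intermediate value theorem, for every small $\eta>0$ there is an $r\in[r_*,r_1]$ with $h_d(r)=h_d(\rho)$.

The loop then has two uniform states $z$ and $w$ at the same drive $F_{\rm L}$, with $|z|^2=r$ and $|w|^2=\rho$. Neither depends on $K$. We choose the overall phase so that $z=\sqrt r$. All estimates below are uniform for $r\in[r_*,r_1]$.

### 2. Onset of the side modes

Consider the real-linear map of the complex plane

$$
L_\Delta v=-(1+i\Delta)v+\chi\left(2|z|^2v+z^2v^*\right).
$$

With $I=|z|^2$, its eigenvalues are

$$
\lambda_\pm(\Delta,I)=-(1+2\kappa I)\pm\sqrt{|\chi|^2I^2-(\Delta-2I)^2}. \tag{C2}
$$

The odd part of the dispersion acts in the same way on the real and imaginary parts of a perturbation. The eigenvalues of the loop linearized at $z$ are therefore $\lambda_\pm(\Delta_q,r)-i\Omega_q$. Both have negative real part exactly when $|\Delta_q-2r|>s$.

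Set $K_c=(2s+\eta)/(1-\cos q_1)$. At $K=K_c$, the quantity $\Delta_q-2r$ equals $-s-\eta$ for $q=0$, equals $s$ for $q=\pm q_1$, and exceeds $s$ for all other $q$. All eigenvalues are then stable except for one simple pair $\pm i\Omega$, with

$$
\Omega=(2s+\eta)\tan\vartheta\cot\frac\pi p\ \ge\ \frac2\kappa\tan\vartheta\cot\frac\pi p .
$$

We can make $\Omega$ as large as desired by taking $\vartheta=\pi/4$ and $p$ a large multiple of 8. The real part of the pair has derivative $-s(1-\cos q_1)/G$ with respect to $K$, so it becomes positive as $K$ decreases.

### 3. Saturation of the side modes

By the Hopf theorem [20], an exponentially orbitally stable periodic orbit exists for $K$ slightly below $K_c$, provided that the coefficient $\ell$ in the amplitude equation at $K_c$,

$$
\frac{d|A|}{d\tau}=\ell|A|^3+\dots,
$$

is negative. We show that $\ell\to-\infty$ as $\eta\to0$.

Define angles $\nu\in(0,\pi/6)$ and $\xi\in(0,\pi/2)$ by

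$$
\chi=i|\chi|e^{i\nu},\qquad G+is=i|\chi|r\,e^{-i\xi},
$$

so that $\tan\nu=\kappa$. The critical perturbation is $v_n=2|A|\,v_c\cos(q_1n-\Omega\tau)$, where $|v_c|=1$ and $(G+is)v_c=\chi r\,v_c^*$. Thus $v_c^2=e^{i(\nu+\xi)}$.

The coefficient $\ell$ is a sum of three terms [20]. They come from the cubic part of $N$, from the second harmonic, and from the static uniform shift of $z$. The first is bounded as $\eta\to0$, since the two eigenvalues of the critical block are separated by $2G$. The second is bounded too, because the eigenvalues at $q=\pm2q_1$ stay away from the imaginary axis.

For the third term, the quadratic part of $N$ is $\chi\sqrt r\,(2|v|^2+v^2)$. Its average is $|A|^2R$, with $R=2\chi\sqrt r\,(2+v_c^2)$. It shifts $z$ by $|A|^2z_2$, where $L_dz_2=-R$. Solving this equation together with its complex conjugate gives

$$
z_2=\frac{[G+i(s+\eta)]R+\chi rR^*}{\eta(2s+\eta)} .
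$$

Since $(G+is+\chi^*r)\chi=|\chi|^2r\,[1-e^{i(\nu-\xi)}]$, the intensity shift per unit $|A|^2$ is

$$
2\sqrt r\,\mathrm{Re}\,z_2=\frac{2|\chi|^2r^2E}{s\,\eta}+O(1),
$$

where

$$
\begin{aligned}
E&=\mathrm{Re}\left\{[1-e^{i(\nu-\xi)}][2+e^{i(\nu+\xi)}]\right\}\\
&=2\sin\frac{\xi-\nu}{2}\left[2\sin\frac{\xi-\nu}{2}-\sin\frac{\xi+3\nu}{2}\right].
\end{aligned}
$$

The contribution of this shift to $\ell$ is the resulting first-order change of $\lambda_+$ in Eq. (C2). Hence

$$
\ell=\left(\frac{|\chi|^2r+2s}{G}-2\kappa\right)\frac{2|\chi|^2r^2E}{s\,\eta}+O(1). \tag{C3}
$$

The factor in parentheses is $\partial\lambda_+/\partial I$. It is positive because $|\chi|r>G$ and $|\chi|>2\kappa$.

It remains to find the sign of $E$. We have

$$
\sin\xi=\frac{G}{|\chi|r}=2\sin\nu+\frac{\cos\nu}{r}.
$$

This decreases with $r$, and at $r_*$ it equals $\kappa(3-\kappa^2)/|\chi|^3=\sin3\nu$. Therefore $\nu<\xi\le3\nu<\pi/2$, and

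$$
0<2\sin\frac{\xi-\nu}{2}\le2\sin\nu<\sin\xi\le\sin\frac{\xi+3\nu}{2}.
$$

So $E<0$ on all of $[r_*,r_1]$, and $\ell<0$ for small $\eta$. We fix such an $\eta$, and then fix $K$ slightly below $K_c$. The loop has a stable comb close to $z$, with line spacing close to $\Omega$.

### 4. Coupled loops

Take $m$ copies of the loop, with $m$ coprime to $p$. Place cavity $n$ of loop $j$ at position $mn+pj$ modulo $M=mp$. This is a bijection, and an operator invariant under shifts of $n$ and of $j$ is diagonal in the Bloch basis of the resulting CCW.

Let $\Pi$ project, within a loop, onto the modes $q=0$ and $q=-2\vartheta$. These are time-reversed partners, and both have detuning $d$. Define

$$
\Lambda=\Gamma_0-1+i(\delta-d),
$$

and add to the equation of each loop the term $-\Lambda\Pi\,m^{-1}\sum_ja^{(j)}$. This changes only the pumped mode of the CCW and its partner, which acquire loss $\Gamma_0$ and detuning $\delta$. The CCW is thus reciprocal and of the form (1).

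Choose $F=F_{\rm L}+\Lambda w$. The uniform state $w$ is then stationary, so $|F|^2=h(\rho)$. The deviations $u^{(j)}=a^{(j)}-w$ obey

$$
\frac{du^{(j)}}{d\tau}=\Phi(u^{(j)})-\frac{\Lambda\Pi}{m}\sum_{j'}u^{(j')}, \tag{C4}
$$

where $\Phi$ is the vector field of an isolated loop. It satisfies $\Phi(0)=0$ and has the stable periodic orbit $u_c$ found above. From the form of $L_\Delta$,

$$
\mathrm{Re}\left[v^\dagger D\Phi(u)v\right]\le-\sum_n\left(1-\frac{|w+u_n|^2}{f}\right)|v_n|^2. \tag{C5}
$$

On the invariant subspace $u^{(2)}=\dots=u^{(m)}$, Eq. (C4) is a system of two loops with coupling term

$$
-\Lambda\Pi\left[u^{(2)}+\frac{u^{(1)}-u^{(2)}}{m}\right].
$$

This system has fixed dimension and depends smoothly on the parameter $1/m$. At $1/m=0$ it is triangular and has the periodic orbit $(u_c,0)$. The orbit is exponentially stable, by Eq. (C5) together with $\rho<f$ and $\mathrm{Re}\,\Lambda\ge0$. It therefore persists, with its stability, for large $m$, and $u^{(2)}=O(1/m)$.

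The remaining perturbations have $v^{(1)}=0$ and $\sum_{j\ge2}v^{(j)}=0$. They obey $dv^{(j)}/d\tau=D\Phi(u^{(2)})v^{(j)}$ and decay exponentially by Eq. (C5). The comb is thus stable in the full CCW. Its pumped-mode amplitude is $w+O(1/m)$, which proves (iv).

For the example in Sec. III, take $\Lambda=0$ and $r=r_*$. The loops are then independent, so $m$ need not be large. As $\eta\to0$, $z$ and $w$ tend to two distinct cw states with $|w|^2=\rho_*$. For these, Eq. (B3) is an equality, so $z=(1+\zeta)w$. As $K\to K_c$ and $\eta\to0$, the internal power therefore tends to $\rho_*|1+\zeta/m|^2$.

## Appendix D: Solitons of the Lugiato-Lefever equation

The existence argument is the standard continuation from the non-linear Schrödinger soliton [14,15,21], in a scaling where TPA and linear loss have the same order. The stability proof of Ref. [15] uses the fact that the damping is uniform. TPA makes the damping depend on position, and we handle this with Eq. (D4) below.

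### 1. Stationary soliton

Put $\delta=\mu/\kappa$, $x=y/\sqrt\kappa$, $t'=\tau/\kappa$ and $\Psi=U/\sqrt\kappa$. Choose the phase of $F$ so that the background is $U=\kappa b$, with $b>0$. Then $V=U-\kappa b$ satisfies

$$
\begin{aligned}
\partial_{t'}V&=iV''-(\kappa+i\mu)V+N(\kappa b+V)-N(\kappa b)\\
&=i(V''-\mu V+|V|^2V)+\kappa\left[-V-|V|^2V+ib(2|V|^2+V^2)\right]+O(\kappa^2).
\end{aligned} \tag{D1}
$$

The right side is a smooth map from $H^2$ to $L^2$. We use the real scalar product $\langle u,v\rangle=\mathrm{Re}\int u^*v\,dx$.

At $\kappa=0$ there are stationary solutions $e^{i\theta}\phi$, with $\phi=\sqrt{2\mu}\,\mathrm{sech}(\sqrt\mu\,x)$. The integrals $I_k=\int\phi^kdx$ are

$$
I_2=4\mu^{1/2},\qquad I_3=\sqrt2\,\pi\mu,\qquad I_4=\tfrac{16}{3}\mu^{3/2}.
$$

Let $\mathcal L_0$ be the linearization at $\phi$ for $\kappa=0$. We use the following known facts [22,23]:

- Its spectrum consists of $0$ and the rays $\pm i[\mu,\infty)$.
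- Zero is its only eigenvalue, embedded ones included.
- Its kernel is spanned by $i\phi$ and $\phi'$. Its generalized kernel is four-dimensional and also contains $\partial_\mu\phi$ and $ix\phi$, with $\mathcal L_0\partial_\mu\phi=i\phi$.
- On even functions, its range is the orthogonal complement of $\phi$.

Write $V=e^{i\theta}(\phi+Z)$, with $Z$ even and $\langle i\phi,Z\rangle=0$. The implicit function theorem solves the part of the stationary equation orthogonal to $e^{i\theta}\phi$, and gives $Z(\theta,\kappa)=O(\kappa)$. The right side of Eq. (D1) then equals

$$
\kappa\,[\mathcal M(\theta)+O(\kappa)]\,\frac{e^{i\theta}\phi}{I_2},\qquad \mathcal M(\theta)=bI_3\sin\theta-I_2-I_4. \tag{D2}
$$

The ratio $(I_2+I_4)^2/I_3^2$ takes its minimum, $128/(3\pi^2)$, at $\mu=3/4$. We fix this value of $\mu$, for which $I_4=I_2$. If $b^2>128/(3\pi^2)$, then $\mathcal M$ has a zero with $\mathcal M'<0$. This zero persists for small $\kappa$ and gives the soliton.

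### 2. Eigenvalues near zero

After a phase rotation by $-\theta$, we have $U=\phi+O(\kappa)$ uniformly in $x$. The linearization is

$$
\mathcal Lv=-i\mathcal Hv-\kappa(1+2|U|^2)v,\qquad \mathcal Hv=-v''+(\mu-2|U|^2)v+i\chi U^2v^*. \tag{D3}
$$

The operator $\mathcal H$ is symmetric. Moreover $\mathcal L=\mathcal L_0+\kappa\mathcal L_1+O(\kappa^2)$, with bounded corrections. Hence $\mathcal L$ has exactly four eigenvalues in $|\lambda|<\mu/2$, two with even and two with odd eigenfunctions.

Use the basis $(e_1,e_2)=(i\phi,\partial_\mu\phi)$ for the even block and $(\phi',ix\phi)$ for the odd one. In both cases the dual basis is $(ie_2,-ie_1)/\langle ie_2,e_1\rangle$. The first-order correction $\mathcal H_1$ to $\mathcal H$ contributes to the trace of a block in proportion to $\langle e_1,\mathcal H_1e_2\rangle-\langle e_2,\mathcal H_1e_1\rangle=0$. Only the damping term remains, and the traces are

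$$
-2\kappa\frac{\langle ie_2,(1+2\phi^2)e_1\rangle}{\langle ie_2,e_1\rangle}=
\begin{cases}
-2\kappa\,(1+\partial_\mu I_4/\partial_\mu I_2)=-8\kappa&\text{(even)},\\
-2\kappa\,(1+I_4/I_2)=-4\kappa&\text{(odd)},
\end{cases}
$$

up to $O(\kappa^2)$. One odd eigenvalue is exactly zero by translation invariance, so the other is $-4\kappa+O(\kappa^2)$.

For the even block, differentiate Eq. (D2) with respect to $\theta$ at the soliton and take the scalar product with $e^{i\theta}\phi$. Since $\phi$ is orthogonal to the range of $\mathcal L_0$, this gives $\langle\phi,\mathcal L_1i\phi\rangle=\mathcal M'$. At $\kappa=0$ the block is a Jordan block, so its determinant is

$$
-\frac{2\kappa\,\mathcal M'}{\partial_\mu I_2}+O(\kappa^2)>0 .
$$

The even eigenvalues are therefore a complex pair with real part $-4\kappa+O(\kappa^2)$.

### 3. Remaining spectrum

Consider the half-plane $\mathrm{Re}\,\lambda\ge-\kappa/2$. The linearization at the background has its numerical range in $\mathrm{Re}\,\lambda\le-\kappa+|\chi|b^2\kappa^2$, and $\mathcal L$ is a relatively compact perturbation of it. For small $\kappa$, the spectrum in the half-plane thus consists of isolated eigenvalues. Their real parts are bounded, since $\mathcal L$ is a bounded perturbation of a skew-adjoint operator. By conjugation symmetry we may take $\mathrm{Im}\,\lambda\le0$.

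Treat $(v,v^*)$ as independent components $(v_1,v_2)$. The equation $(\lambda-\mathcal L)v=k$ reads

$$
\begin{aligned}
\left[W+i(\mathrm{Im}\,\lambda-\partial_x^2+\mu-2|U|^2)\right]v_1-\chi U^2v_2&=k_1,\\
\left[W-i(-\mathrm{Im}\,\lambda-\partial_x^2+\mu-2|U|^2)\right]v_2-\chi^*U^{*2}v_1&=k_2,
\end{aligned}
$$

where $W=W_0+2\kappa|U|^2$ and $W_0=\mathrm{Re}\,\lambda+\kappa\ge\kappa/2$. Since $|U|^2\le3/2+O(\kappa)$, we have $W_0\le W\le8W_0$.

Multiply the two equations by $v_1^*$ and $v_2^*$, integrate, and subtract the real parts. The coupling terms cancel, and

$$
W_0\left(\|v_1\|^2-8\|v_2\|^2\right)\le\int W\left(|v_1|^2-|v_2|^2\right)dx\le\|k\|\,\|v\|. \tag{D4}
$$

The imaginary part of the second integrated equation gives

$$
(|\mathrm{Im}\,\lambda|+\mu)\,\|v_2\|\le2\|U^2v_2\|+|\chi|\,\|U^2v_1\|+\|k_2\|. \tag{D5}
$$

For $|\mathrm{Im}\,\lambda|$ above a constant independent of $\kappa$, Eqs. (D4) and (D5) imply $\|v\|\le C\|k\|/\kappa$. In that region there are no eigenvalues, and the resolvent is bounded.

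Suppose that, along a sequence $\kappa\to0$, there were eigenvalues in the half-plane with $|\lambda|\ge\mu/2$. They are bounded, so a subsequence converges to some $\lambda_\infty\ne0$. The normalized eigenfunctions are bounded in $H^2$. Any weak limit solves $\mathcal L_0v=\lambda_\infty v$ and is therefore zero. By Rellich's theorem, the eigenfunctions tend to zero on bounded intervals. Since $U\to\phi$ uniformly and $\phi$ decays, $\|U^2v_{1,2}\|\to0$. Equation (D5) then gives $\|v_2\|\to0$, and Eq. (D4) gives $\|v_1\|\to0$. This contradicts the normalization.

For small $\kappa$, the only spectrum in $\mathrm{Re}\,\lambda\ge-\kappa/2$ is thus the simple translation eigenvalue, and the resolvent is bounded away from it. The Gearhart-Prüss theorem [24] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on the right half-plane. Applied to the spectral complement of the translation mode, it proves (v).
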